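# Exact generator numbers for congruences of twisted partition, Brauer and Kauffman monoids

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be the partition monoid $\mathcal P_n$, the Brauer monoid $\mathcal B_n$, or the Jones monoid $\mathcal J_n$. Its twisted version is $S^\Phi=\mathbb N\times S$, with product
$$(i,\alpha)(j,\beta)=(i+j+\Phi(\alpha,\beta),\alpha\beta),$$
where $\Phi$ counts floating components. The monoid $\mathcal K_n=\mathcal J_n^\Phi$ is the Kauffman monoid. Collapsing all $(i,\alpha)\in\mathcal P_n^\Phi$ with $i>d$ to zero gives the finite monoid $\mathcal P^\Phi_{n,d}$.

Write $\operatorname{gen}(\sigma)$ for the least number of pairs generating a congruence $\sigma$. Write $g(T)$ for its supremum over all congruences of a monoid $T$.

**Previous results.** East, Mitchell, Ruškuc and Torpey [3] classified the congruences of the untwisted monoids. East and Ruškuc [4] classified those of $\mathcal P_n^\Phi$ and $\mathcal P_{n,d}^\Phi$. In [5, §§5, 8] they proved
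$$n-1\le g(\mathcal P_n^\Phi)\le\lceil 5n/2\rceil,\qquad g(\mathcal P^\Phi_{n,d})\le\lceil 5n/2\rceil,\qquad g(\mathcal P^\Phi_{n,0})=2\quad(n\ge2),$$
and remarked that examples exceeding $n-1$ can be constructed. I know of no later improvement. For $\mathcal B_n^\Phi$ and $\mathcal K_n$ the ideal structure is known [2, 6], but I know of no classification of their congruences and no bound for $g$.

**New results.** Let $\ell_q$ be the number of nontrivial normal subgroups of $S_q$. Thus $\ell_2=1$, $\ell_4=3$, and $\ell_q=2$ for all other $q\ge3$. Put $\Lambda_n=\sum_{q=2}^n\ell_q$, so that $\Lambda_2=1$, $\Lambda_3=3$, and $\Lambda_n=2n-2$ for $n\ge4$.

**Theorem A.** For $n\ge2$ and every congruence $\sigma$ of $\mathcal P_n^\Phi$ or $\mathcal P_{n,d}^\Phi$, the number $\operatorname{gen}(\sigma)$ is given by the explicit formula (3) in §3.2.

**Theorem B.**

1. $g(\mathcal P_n^\Phi)=2n$ for $1\le n\le3$, and $g(\mathcal P_n^\Phi)=\lfloor 5n/2\rfloor$ for $n\ge4$.
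2. For $n\ge2$ and $d\ge0$,
$$g(\mathcal P^\Phi_{n,d})=2+\min\left\{d,\ \left\lfloor\frac{d+\Lambda_n}2\right\rfloor,\ \Lambda_n+\left\lfloor\frac{n-1}2\right\rfloor\right\}.$$
3. Fix $n\ge4$ and let $d\to\infty$. The proportion of congruences of $\mathcal P^\Phi_{n,d}$ needing the maximum number $\lfloor(5n-1)/2\rfloor$ of generators tends to $1$ for even $n$, and to $11/13$ for odd $n$.

In particular, the bound $\lceil5n/2\rceil$ is attained in $\mathcal P_n^\Phi$ exactly when $n\geq4$ is even.

**Theorem C.** For $n\ge1$, $g(\mathcal K_n)=\lfloor n/2\rfloor+1$. For $n\ge3$,
$$g(\mathcal B_n^\Phi)=\begin{cases}\lfloor(5n+1)/4\rfloor&n\text{ odd},\\ \lfloor 5n/4\rfloor+2&n\text{ even}.\end{cases}$$

Theorems A and B use the classification in [4] and the list of principal congruences in [5]. The idea of covering two corners of an ideal by one pair also comes from [5]. Theorem C needs only the untwisted classification.

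## 2. Common tools

Let $T=S^\Phi$ and let $z=(1,\mathrm{id})$, a central element. Let $D_q$ be the set of diagrams of rank $q$. The *cell* $D_{qi}=\{i\}\times D_q$ lies in *row* $q$ and *column* $i$. The *multiples* of $x$ are the elements $axb$, and those of $(x,y)$ are the pairs $(axb,ayb)$. We use the following result of [2, 4, 6].

**(G)** The elements $(i,\alpha),(j,\beta)$ are $\mathscr L$- or $\mathscr R$-related exactly when $i=j$ and $\alpha,\beta$ are so related in $S$. The multiples of any element of $D_{qi}$ form the ideal $I_{qi}=\bigcup_{r\le q,\,j\ge i}D_{rj}$.

Fix a congruence $\sigma$. A set is *saturated* if it is a union of classes, and *collapsed* if it lies in one class. A class containing a nonempty ideal is itself an ideal, and there is at most one such class.

By (G), the congruence $\theta_q=\{(i,j):(i,\alpha)\,\sigma\,(j,\alpha)\}$ of $\mathbb N$ does not depend on $\alpha\in D_q$, and it decreases as $q$ increases. If it is nontrivial, it is generated by $(m_q,m_q+p_q)$ for a unique $m_q\geq0$ and *period* $p_q\ge1$. Otherwise put $m_q=\infty$ and $p_q=0$.

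Call $D_{qi}$ and its elements *recurrent* if $i\ge m_q$, and *transient* otherwise. Thus $x$ is recurrent exactly when $x\,\sigma\,z^kx$ for some $k>0$. The recurrent elements form a saturated ideal, and
$$x,y\text{ recurrent and }z^kx\,\sigma\,z^ky\quad\Longrightarrow\quad x\,\sigma\,y.\tag{1}$$

**Lemma 1.** If $x\in D_{qi}$ is related to $y\in D_{rj}$, where $r\le q$ and $j>i$, then $x$ and $y$ are recurrent.

*Proof.* By (G), $y=zaxb$ for some $a,b$. Hence $x$ is related to every $z^ka^kxb^k$. Two of these elements have the same diagram and different columns. ∎

Put $G_q=S_q$ for $\mathcal P_n$ and $\mathcal B_n$, and $G_q=1$ for $\mathcal J_n$. The normal subgroups of $G_q$ form a chain, so each is the normal closure of one element.

An *$\mathscr H$-pair* is a pair $((i,\alpha),(j,\beta))$ with $\alpha\,\mathscr H\,\beta$. The two diagrams, of rank $q$ say, differ by a permutation $\partial(\alpha,\beta)\in G_q$ of their transversals. The *difference* of the pair is $(j-i,\partial(\alpha,\beta))\in\mathbb Z\times G_q$, defined up to conjugacy.

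The number $\Phi(\alpha,\beta)$ depends only on the $\mathscr L$-class of $\alpha$ and the $\mathscr R$-class of $\beta$. So a multiple of an $\mathscr H$-pair either has both entries of smaller rank, or is an $\mathscr H$-pair with the same difference. Conversely, by (G), its multiples include every $\mathscr H$-pair of the same rank and difference whose first entry is in a column $\ge i$.

It follows that the permutations of the related $\mathscr H$-pairs inside $D_{qi}$ form a normal subgroup $N_{qi}\trianglelefteq G_q$, increasing with $i$. The differences of all related $\mathscr H$-pairs in row $q$ form a normal subgroup $\Gamma_q\trianglelefteq\mathbb Z\times G_q$. By (1),
$$\text{a recurrent $\mathscr H$-pair in row $q$ lies in $\sigma$ if and only if its difference lies in }\Gamma_q.\tag{2}$$

The next lemma is an analogue of the familiar count of relations of a commutative monoid, one Betti element at a time.

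Let $\omega\subseteq\sigma$ be a congruence, equal to the identity relation unless specified. Let $T=J_0\supseteq\dots\supseteq J_k=\varnothing$ be $\sigma$-saturated ideals, with *layers* $L_t=J_{t-1}\setminus J_t$. The *earlier pairs* for $L_t$ are the pairs of $\omega$ and the $\sigma$-pairs in $L_1,\dots,L_{t-1}$. The *cost* of $L_t$ is the least number of $\sigma$-pairs in $L_t$ which, together with the earlier pairs, imply all $\sigma$-pairs in $L_t$.

**Lemma 2.** The number $\operatorname{gen}(\sigma/\omega)$ is the sum of the costs.

*Proof.* The union of optimal sets for the layers generates $\sigma$ modulo $\omega$. Conversely, suppose $X\cup\omega$ generates $\sigma$. A derivation of a pair in $L_t$ stays in one $\sigma$-class, and hence outside the ideal $J_t$. It therefore uses no generator from a later layer. So the number of pairs of $X$ in $L_t$ is at least the cost. ∎

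For a layer $L$, let $\tau$ be the congruence generated by the earlier pairs. Call $W\subseteq L$ *isolated* if it is $\tau$-saturated, is not $\sigma$-saturated, and contains no multiple of an element of $L\setminus W$. Some added pair must have an entry in $W$, since otherwise $W$ stays saturated. Hence $k$ disjoint isolated sets force the cost to be at least $\lceil k/2\rceil$.

## 3. The formula for twisted partition monoids

In this section $n\ge2$. Let $\hat\alpha$ be obtained from $\alpha$ by cutting each transversal into its upper and lower parts. Put $w(i,\alpha)=i-\operatorname{rank}\alpha$.

### 3.1 The known classification

We restate the main theorem of [4]; see also [5, §3]. We write $1$ for their symbol $\Delta$. A congruence is encoded by the chain $\theta_0\supseteq\dots\supseteq\theta_n$ and by entries $M_{qi}$ attached to the cells, subject to the following rules.

**Rows $q\ge2$.** The entries are normal subgroups of $S_q$ or a largest symbol $R$. They increase weakly and are constant from column $m_q$ on. If $R$ occurs, it occupies exactly the recurrent cells, and $p_q=1$.

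Below any $R$ there is an $R$. Below a nontrivial subgroup in a row $q\ge3$ there is an $R$. Below $S_2$ there is one of $\mu,\lambda,\rho,R$.

**Rows 0 and 1.** There are two possibilities.

* *Split* (types RT1, RT3). Row 1 consists of $1$s. Row 0 does too, except that when $p_0=1$ its recurrent cells may all carry one symbol $\xi\in\{\lambda,\rho,R\}$.
* *Joined* (types RT2, RT4–RT7). Here $p_0=p_1=:p$. The recurrent cells of both rows, if any, carry one symbol $\xi\in\{\mu,\lambda,\rho,R\}$, with $\xi=\mu$ unless $p=1$. The transient cells carry $1$, apart from a *head* of one of three kinds.
  * *Empty:* $m_0\le m_1<\infty$, with no exceptions.
  * *Straight, with parameters $(s,\zeta)$:* $M_{1s}=\zeta\in\{1,\mu^\uparrow,\mu^\downarrow,\mu\}$. Either $m_0\le s=m_1-1$ and $\zeta\ne1$, or else $s<m_0\le\infty$ and $m_1=m_0+1$. In the latter case $D_{0i}$ and $D_{1,i+1}$ carry $\mu$ and are *matched*, for each $s\le i<m_0$.
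  * *Skew:* $m_0\geq1$, and $m_1-m_0-1$ is a positive multiple of $p$. The cells $D_{0,m_0-1}$ and $D_{1,m_1-1}$ carry $\mu$ and are matched.

Elements $x=(i,\alpha)\in D_{qi}$ and $y=(j,\beta)$ are related when their cells carry the same entry and the corresponding condition holds.

| Entry | Condition |
|---|---|
| a subgroup $N$, including $1$ | $\alpha\,\mathscr H\,\beta$, $(i,j)\in\theta_q$ and $\partial(\alpha,\beta)\in N$ |
| $R$ | none |
| $\lambda$, respectively $\rho$ | $\hat\alpha\,\mathscr L\,\hat\beta$, respectively $\hat\alpha\,\mathscr R\,\hat\beta$ |
| $\mu^\downarrow$, respectively $\mu^\uparrow$ | $\hat\alpha=\hat\beta$, and $\alpha\,\mathscr L\,\beta$, respectively $\alpha\,\mathscr R\,\beta$ |
| $\mu$ | $\hat\alpha=\hat\beta$, and either $x,y$ lie in equal or matched transient cells, or they are recurrent and $w(x)\equiv w(y)\pmod p$ |

The only other congruences are the *exceptional* ones. Suppose $q\ge2$, $p_q>0$ is even, and $M_{q,m_q}=A_q$. If $q=2$, suppose also that $M_{1,m_2}\in\{\mu,\lambda,\rho,R\}$ and $p_1\mid p_2/2$. One may then add all recurrent $\mathscr H$-pairs of row $q$ with odd permutation and $j-i\equiv p_q/2\pmod{p_q}$. In this case we call row $q$ exceptional and put $p_q^*=p_q/2$. Otherwise $p_q^*=p_q$.

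Define two joined congruences that are trivial above row 1.

* $U(m,p)$ has empty head, $m_0=m_1=m$, period $p$ and $\xi=\mu$.
* $V(s,\zeta)$ has straight head $(s,\zeta)$ and $m_0=m_1=\infty$. It preserves $w$.

The following facts are contained in [5, Theorem 5.2].

**(P1)** Consider an $\mathscr H$-pair $((i,\alpha),(j,\beta))$ of rank $q$, with $\alpha\ne\beta$ and $i\le j$. For $q\ge3$, the congruence it generates collapses $I_{q-1,i}$. For $q=2$, that congruence does not link row 2 to lower rows. On rows 0 and 1 it is $V(i,\mu)$ if $i=j$, and $U(i,j-i)$ if $i<j$.

**(P2)** $U(m,p)$ is principal. For $\zeta\ne1$, $V(s,\zeta)$ is generated by one pair in $D_{1s}$.

**(P3)** Let $\alpha\in D_1$ and $j>i$. The pair $((i,\hat\alpha),(j,\alpha))$ generates $V(i,1)$ if $j=i+1$. Otherwise it generates the congruence, trivial above row 1, with skew head, $m_0=i+1$, $m_1=j+1$, $p=j-i-1$ and $\xi=\mu$. In both cases $D_{0i}\cup D_{1j}$ is saturated.

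**(P4)** The Rees congruence of any ideal $I_{qi}\cup I_{rj}$ is principal. For $q,r\le1$, so are its analogues with $\lambda$ or $\rho$ in place of $R$.

### 3.2 The formula

Let $\theta_{n+1}$ be trivial, and put $M_{n+1,i}=M_{q,-1}=1$. Let $h$ be the highest row containing $R$, with $h=-1$ if there is none. The bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise.

**Transient terms.** For $q\ge2$, let $\nu_q$ be the number of distinct nontrivial subgroups among the transient entries of row $q$. Put $\eta=1$ if the head is skew, or is straight with $M_{2s}=1$. In all other cases put $\eta=0$.

**Plain rows.** Row $q$ is *plain* if $q\ge2$ and it contains no $R$, or if $\sigma$ is split and the row consists of $1$s. For a plain row with $m_q=\infty$, put $t_q=0$. For any other plain row, let $N=M_{q,m_q}$ and $N^-=M_{q,m_q-1}$, and put
$$t_q=\begin{cases}0&\text{if }\theta_q=\theta_{q+1},\ N=N^-\text{ and row $q$ is not exceptional},\\ 2&\text{if }N=S_q\ne N^-\text{ and }p_{q+1}/p_q\text{ is even (possibly 0)},\\ 1&\text{otherwise.}\end{cases}$$

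**The bottom term.** Let $Y$ be the union of the recurrent cells in the rows that are not plain. Put $\delta=0$ if $Y=\varnothing$. Otherwise define $\delta$ as follows.

* If $h\le1$ and $\xi\ne\mu$, then $\delta=1$.
* If $\xi=\mu$, then $\delta$ is given in the table below.
* If $h\ge2$, then $\delta=\lceil(c+\epsilon)/2\rceil$. Here $c=\#\{2\le q\le h:M_{q+1,m_q}=1\}$, and $\epsilon$ is given in the table.

| Head | $\delta$ when $\xi=\mu$ | $\epsilon$ |
|---|---|---|
| empty, $m_0=m_1$ | $0$ if $m_2=m_0$, $p_2^*=p$, and row 2 contains $S_2$ or is exceptional; otherwise $1$ | $[m_1<m_2]$ |
| empty, $m_0<m_1$ | $1+[m_1<m_2]$ | $1+[m_1<m_2]$ |
| straight | $0$ if $m_2=m_0+1$ and $p_2^*=p$; otherwise $1$ | $[m_2>m_0+1]$ |
| skew | $0$ if $\gcd(m_1-m_0-1,p_2^*)=p$; otherwise $1$ | $0$ |

**Theorem A (precise form).** Every congruence of $\mathcal P_n^\Phi$ satisfies
$$\boxed{\ \operatorname{gen}(\sigma)=\sum_{q=2}^n\nu_q+\eta+\sum_{q\text{ plain}}t_q+\delta.\ }\tag{3}$$
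For a congruence of $\mathcal P^\Phi_{n,d}$, apply the right side to its preimage in $\mathcal P_n^\Phi$, counting in $c$ only those $q$ with $m_q\le d$.

### 3.3 Proof of Theorem A

Apply Lemma 2 with the following layers, in order:

1. the maximal runs of transient cells with equal entries in rows $n,\dots,2$, each row read from left to right;
2. all transient cells of rows 0 and 1;
3. the recurrent part of each plain row, from the top down;
4. $Y$.

The classification shows that these sets are saturated. By (G), removing any initial sequence of them leaves an ideal. At each step, $\tau$ is generated by the earlier pairs.

**Step 1: transient runs.** A run with entry $1$ costs nothing. Suppose a run starts at $D_{qi}$ and has entry $N\ne1$. One pair in $D_{qi}$, whose permutation has normal closure $N$, suffices.

The cells $D_{rj}$ with $r>q$ and $j\le i$ are transient and carry $1$. So the earlier pairs yield only the smaller group $M_{q,i-1}$ in $D_{qi}$, and the cost is $1$. These layers contribute $\sum\nu_q$.

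**Step 2: the head.** There is nothing to generate unless the head is straight or skew. In those cases one pair suffices by (P2) and (P3).

If the head is straight and $M_{2s}\ne1$, then $V(s,\mu)\subseteq\tau$ by (P1), so the cost is $0$. If it is straight and $M_{2s}=1$, all nontrivial earlier pairs lie in columns $>s$, so they cannot give the relations involving column $s$. If it is skew, they lie in columns $\ge m_1-1$, so they cannot give the relations involving $D_{0,m_0-1}$. The cost is therefore $\eta$.

**Step 3: a plain row with $m_q<\infty$.** All $\sigma$-pairs in higher rows have equal diagrams. Hence the difference group of $\tau$ in row $q$ is
$$\Gamma^-=p_{q+1}\mathbb Z\times N^-,$$
and $D_{q,m_q}$ is $\tau$-recurrent exactly when $m_q=m_{q+1}$. The target group is $\Gamma_q=p_q\mathbb Z\times N$, or the normal closure of $(p_q/2,(1\,2))$ if the row is exceptional.

By (2), added pairs suffice exactly when they make $D_{q,m_q}$ recurrent and their differences, together with $\Gamma^-$, normally generate $\Gamma_q$. So the cost is $0$ exactly when $t_q=0$.

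Any element of $\Gamma_q$ with positive first coordinate is the difference of a $\sigma$-pair starting in column $m_q$. Such a pair gives recurrence by Lemma 1. One pair thus suffices in each of the following cases.

* The row is exceptional. Use $(p_q/2,(1\,2))$.
* The row is not exceptional and $N=N^-$. Use $(p_q,1)$.
* The row is not exceptional and $1\ne N\le A_q$. Use $(p_q,\pi)$, where $\pi$ has normal closure $N$. Commutators give $0\times[N,S_q]=0\times N$.
* $N=S_q\neq N^-$ and $p_{q+1}/p_q$ is odd. Use $(p_q,(1\,2))$. Its power $(p_{q+1},(1\,2))$ equals $(0,(1\,2))$ modulo $\Gamma^-$.

The remaining case is $t_q=2$. Here $(p_q,1)$ and $(0,(1\,2))$ suffice. The map sending $(k,\pi)$ to the parities of $k/p_q$ and $\pi$ is a conjugation-invariant surjection $\Gamma_q\to(\mathbb Z/2)^2$ that kills $\Gamma^-$. So two pairs are necessary.

**Step 4: isolated subsets of $Y$.** Assume from now on that $Y\ne\varnothing$. We claim that the following sets are isolated.

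**(W1)** For an empty head: $D_{0,m_0}$ if $m_0<m_1$, and $D_{1,m_1}$ if $m_1<m_2$.

**(W2)** For a straight head with $m_2>m_0+1$: the set $Y\cap(D_{0,m_0}\cup D_{1,m_0+1})$.

These sets are finite, nonempty and recurrent, so they are not $\sigma$-saturated. By (G), each contains no multiple of an element of $Y$ outside it.

They lie in columns $<m_2$. A nontrivial earlier pair with an entry in such a column is a transient pair in rows $\le2$. For an empty head, these pairs generate at most $V(m_1,\mu)$ on rows 0 and 1, and this saturates the sets in (W1). For a straight head, they generate at most $V(s,\mu)$ on those rows. This preserves $w$, so the set in (W2) is $\tau$-saturated. The claim follows.

**Step 5: the cost of $Y$ when $h\le1$.** If $\sigma$ is split, all earlier pairs have equal diagrams. If it is joined, (P1) shows that the union of rows 0 and 1 is $\tau$-saturated, and that on these rows $\tau$ is the join of:

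* the congruence generated by the head, given by (P2) or (P3);
* $V(i,\mu)$ for each transient entry $M_{2i}=S_2$;
* if $m_2<\infty$, the congruence $U(m_2,p_2^*)$ when row 2 contains $S_2$ or is exceptional, and otherwise the relation $(i,\alpha)\sim(j,\alpha)$ for $(i,j)\in\theta_2$.

In either case $\tau$ preserves $\hat\alpha$ on rows 0 and 1. If $\xi\ne\mu$, then $\sigma$ does not, so the cost is exactly $1$ by (P4).

Now let $\xi=\mu$. By the classification, a congruence between $\tau$ and $\sigma$ equals $\sigma$ exactly when it is joined, has period $p$, and makes both $D_{0,m_0}$ and $D_{1,m_1}$ recurrent.

The period of $\tau$ in row 0 is $\gcd(m_1-m_0-1,p_2^*)$ for a skew head, and $p_2^*$ otherwise. Indeed, each congruence in the list preserves $w$ modulo this number, and the gcd of their periods is this number. Fix $x\in D_{0,m_0}$.

*Nonempty head.* Here $\tau$ relates each element of $D_{1,m_1}$ to an element of $I_{0,m_0}$. So adding $(x,z^px)$ suffices.

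For a skew head both cells are already $\tau$-recurrent, by (P3). For a straight head they are $\tau$-recurrent if $m_2=m_0+1$, because then $m_1=m_2$ and $\tau$ links the two cells. If $m_2>m_0+1$, a pair is needed by (W2). Comparing periods gives the last two lines of the table.

*Empty head, $m_0=m_1$.* A generator of $U(m_0,p)$ suffices. If $m_2>m_0$, a pair is needed by (W1). If $m_2=m_0$, only the third item in the list is present. This gives the first line.

*Empty head, $m_0<m_1$.* A generator of $U(m_1,p)$ together with $(x,z^px)$ suffices. At least one pair is needed by (W1).

If $m_1=m_2$, then $D_{1,m_1}$ is $\tau$-recurrent. Add the single pair
$$\big((m_0,\hat\alpha),\ (m_0+1+p+kp_2,\alpha)\big),$$
where $\alpha\in D_1$ and $k$ is large. It lies in $\sigma$, joins the rows, and makes $D_{0,m_0}$ recurrent. By (P3), the period becomes $\gcd(p+kp_2,p_2)=p$. So the cost is $1$.

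If $m_1<m_2$, a single pair would need an entry in each of the two sets in (W1). By (P3), their union would remain saturated, which is impossible. So the cost is $2$.

**Step 6: the cost of $Y$ when $h\ge2$.** Now $Y$ is the ideal class. Mark $D_{q,m_q}$ for each $q$ counted by $c$. Also mark the cells in (W1), or the cell $D_{0,m_0}$ in case (W2). There are $c+\epsilon$ marked cells.

By (P4), $\lceil(c+\epsilon)/2\rceil$ pairs collapse the ideal generated by the marked cells. Add these pairs to $\tau$, and let $Z$ be the resulting ideal class.

For $2\le q\le h$, the cell $D_{q,m_q}$ is marked, or lies below a nontrivial subgroup, or lies below $R$. By (P1) and downward induction, $Z$ exists and contains all these cells. It also contains $D_{0,m_0}$ and $D_{1,m_1}$:

* For an empty head, each is marked or lies below a cell of $Z$.
* For a skew head, both are $\tau$-recurrent, so their elements are related to elements of $I_{2,m_2}$.
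* For a straight head, $\tau$ links $D_{1,m_1}$ to $D_{0,m_1-1}$. Either $D_{0,m_0}$ is marked, or $m_2=m_1=m_0+1$. Both alternatives suffice.

Thus $Z=Y$, which proves the upper bound.

For the lower bound, Step 4 gives $\epsilon$ disjoint isolated sets in rows 0 and 1. We find another in each row $q$ counted by $c$.

If $m_q<m_{q+1}$, take $D_{q,m_q}$. The only nontrivial earlier pairs with a multiple meeting this cell are $\mathscr H$-pairs within single cells of row $q$, so it is isolated.

If $m_q=m_{q+1}$, then $M_{q+1,m_{q+1}}=1$. Hence $q=h$, and all $\sigma$-pairs in higher rows have equal diagrams. The whole recurrent part of row $q$ is then isolated.

This gives $c+\epsilon$ disjoint isolated sets and proves (3).

**The finite quotients.** Take $\omega$ to be the Rees congruence of $I_{n,d+1}$. If $\sigma\supseteq\omega$, then $h=n$ and all $m_q\le d+1$. The nontrivial pairs of $\omega$ lie in $Y$, so only Step 6 changes. Marked cells in column $d+1$ are already collapsed. The other isolated sets lie in columns $\le d$ and remain isolated. This proves Theorem A. ∎

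## 4. Proof of Theorem B

**Part 1.** Since $\mathcal P_1^\Phi\cong\mathcal K_2$, the case $n=1$ is covered by §5. For $n\ge2$ we show that the maximum is $\Lambda_n+2+\lfloor n/2\rfloor$.

A plain row $q\ge2$ has $\nu_q+t_q\le\ell_q+1$, since $t_q=2$ excludes $S_q$ from its transient entries. A plain row of $1$s contributes at most $1$.

If $h\le1$, rows 0 and 1 contribute at most $2$ in total, row 2 at most $2$, and each other row at most $1$. The total $n+2$ is within the claimed bound.

If $h\ge2$, then $c\le h-1$ and $2\eta+\epsilon\le3$. Hence $\eta+\delta\le1+\lceil h/2\rceil$. For $h=n$ the total is at most $\Lambda_n+1+\lceil n/2\rceil$. For $h<n$ it is at most
$$\Lambda_{h+1}+(n-h)+1+\lceil h/2\rceil.$$
This increases with $h$ and equals the claimed bound at $h=n-1$.

For equality, use the following congruence, with all periods equal to $1$.

* Take a straight head $(0,\mu)$, with $m_0=0$, $m_1=1$ and $\xi=R$.
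* Put $M_{20}=1$, $M_{21}=S_2$ and $m_2=2$.
* For $q\ge3$, put $1$ in columns $\le m_{q-1}$, followed by the $\ell_q$ nontrivial normal subgroups in increasing order. Set $m_q=m_{q-1}+\ell_q+1$.
* The recurrent entries are $R$ for $q<n$, and $S_n$ for $q=n$.

Then $\sum\nu_q=\Lambda_n$, $\eta=t_n=1$, and $\delta=\lceil(n-1)/2\rceil$, as required.

**Part 2.** Let $\eta'=\eta$ for a nonempty head, and $\eta'=[m_0<m_1]$ for an empty head. Put $u=\eta'+\sum\nu_q$. The table gives $2\eta+\epsilon\le2\eta'+1$, so the number of generators is at most
$$u+\lceil(c+1)/2\rceil.\tag{4}$$

For $2\le q\le n$, let $s_q$ be the first column with $M_{q,s_q}\ne1$. Put $s_{n+1}=d+1$. Then $\eta'\le s_2$, $\nu_q\le m_q-s_q$, and $m_q\le s_{q+1}$. The last inequality is strict exactly when $q$ is counted by $c$. Summing gives the first of the constraints
$$u+c\le d+1,\qquad u\le\Lambda_n+1,\qquad c\le n-1.$$
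Under these constraints, (4) is maximised at
$$u=\min(d+1,\Lambda_n+1),\qquad c=\min(n-1,d+1-u),$$
where it has the value stated in the theorem.

To attain this for $d\ge1$, take rows 0, 1 and 2 as in Part 1, with $R$ in all recurrent cells of every row. Thus $\eta=\nu_2=\epsilon=1$ and $m_2=2$. Choose integers $0\le\nu_q\le\ell_q$ for $q\ge3$ with sum $u-2$, and $c_2,\dots,c_n\in\{0,1\}$ with sum $c$. For $q\geq3$ put
$$s_q=m_{q-1}+c_{q-1},\qquad m_q=s_q+\nu_q,$$
and fill columns $s_q,\dots,m_q-1$ with distinct nontrivial normal subgroups in increasing order. Then $m_n+c_n=u+c\le d+1$, and (4) is attained.

For $d=0$, take $m_0=m_1=0$, $M_{20}=S_2$, and $m_q=1$ for $q\ge2$. Formula (3) gives $2$.

**Part 3.** By [5, §9], the total number of congruences is asymptotic to $13d^{3n-1}/(3n-1)!$.

Choose $3n-1$ columns in $\{1,\dots,d\}$, at mutual distance at least $3$. The number of choices is asymptotic to $d^{3n-1}/(3n-1)!$. Use the last $3n-4$ columns, in order, for $m_2$ and then, for each $q=3,\dots,n$, for the first occurrences of its $\ell_q$ nontrivial subgroups and for $m_q$.

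Use the first three columns in one of the following ways:

* as $(m_0,m_1,s_2)$, with an empty head, a skew head, or one of the three straight heads with $s=m_1-1$;
* as $(s,m_0,s_2)$ or $(s,s_2,m_0)$, with $m_1=m_0+1$ and any of the four straight heads $(s,\zeta)$.

Each choice gives $13$ congruences, and all are distinct. They therefore account for almost all congruences.

All have $\sum\nu_q=2n-2$ and $c=n-1$. By (3), the eleven with straight heads need $2n-1+\lceil n/2\rceil$ pairs. The other two need $2n-1+\lfloor n/2\rfloor$. ∎

## 5. Proof of Theorem C

Let $S$ be $\mathcal B_n$ or $\mathcal J_n$, with $n\ge3$ until stated otherwise. Ranks are congruent to $n$ modulo 2. Let $q_0\in\{0,1\}$ be the least rank.

Identify $\alpha$ with $(0,\alpha)$. Let $e_{st}$ be the diagram with upper and lower arcs $\{s,t\}$ and all other strands vertical. Put $e_s=e_{s,s+1}$. The monoid $\mathcal K_n$ is generated by $z$ and the $e_s$ [1].

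We use these consequences of the classifications in [3, §§8–9], for a congruence $\kappa$ of $S$.

**(F1)** If $q>q_0$ and $\kappa$ does not link $D_q$ to a smaller rank, then its restriction to $D_q$ lies in $\mathscr H$.

**(F2)** Its restriction to $D_{q_0}$ is equality, $\mathscr L$, $\mathscr R$, or universal.

**(F3)** Let $S=\mathcal B_n$. If $\kappa$ links a rank $q\ge3$ to a smaller rank, it collapses the ideal of ranks $\le q$. If it relates distinct $\mathscr H$-related diagrams of rank $q\ge5$, it collapses the ideal of ranks $\le q-2$.

Let $\sigma$ be a congruence of $T=S^\Phi$. Its image $\bar\sigma$ in $S$ is a congruence; transitivity follows by multiplying pairs by powers of $z$.

Let $r_q\le\infty$ be the first column in which an element of row $q$ is related to one of smaller rank. By (G), every element of row $q$ in a column $\ge r_q$ then has this property. Put $E_q=\bigcup_{i<r_q}D_{qi}$. If $r_q<\infty$, all of $E_q$ is transient.

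### 5.1 Transient cells

The *upper half* of a diagram consists of its upper arcs and its *free* points, which are the upper ends of transversals. Say that $a\in T$ *keeps* a half $u$ if left multiplication by $a$ leaves elements with upper half $u$ in their cell. Write $au$ for the new half.

Two halves of the same rank are *inseparable* if the same elements keep them. If $a$ keeps inseparable halves $u,v$, then $au,av$ are inseparable.

Related transient elements of $E_q$ lie in one cell, by Lemma 1. By the same lemma and the definition of $r_q$, a multiple of such a pair has both entries or neither in that cell. So their upper halves are inseparable. Dually, so are their lower halves.

For a half $u$ of rank 2, let $\hat u$ be obtained by joining its free points. An element keeps $u$ exactly when it keeps $\hat u$, because a drop in rank corresponds to a loop through the added arc.

Write planar halves as words, using brackets for arcs and bars for free points. A word shorter than $n$ is understood to be padded on the right with copies of $()$. Put $u_0=()\,|\,|$ and $v_0=|\,|\,()$.

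**Lemma 3.** If $u\ne v$ are inseparable, then they have rank 2 and $\hat u=\hat v$. Moreover, some element keeping them takes $\{u,v\}$ to $\{u_0,v_0\}$.

*Proof.* In the Brauer case, $e_{st}$ fails to keep $u$ exactly when $\{s,t\}$ is an arc or consists of free points. These pairs form a graph consisting of the arcs and a clique on the free points. The graph determines $u$ unless the rank is 2, in which case it is $\hat u$. A permutation gives the last assertion.

In the planar case, apply elements keeping both halves so that they stay distinct and are represented by words of the least possible common length $k$. Necessarily $k\ge3$.

For $s<k$, the element $c_s=e_{k-1}\cdots e_s$ connects the points $s,s+1$ and deletes them from the word. It keeps the half unless the letters there are $()$ or $|\,|$. In that case call position $s$ *dead*, and otherwise *live*. The two words have the same live positions. By minimality, $c_su=c_sv$ at every live position.

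If $()$ occurs at position $s$, then positions $s\pm1$, when they exist, are live, and $c_{s\pm1}$ just deletes that occurrence. Hence $u$ and $v$ have no $()$ in the same position.

Choose an occurrence of $()$ in $u$, at position $s$. Then $v$ has $|\,|$ there. Reflecting both words if necessary, assume $s+2\le k$. Position $s+1$ is live, so
$$v=A\,|\,|\,(B)\,C,\qquad c_{s+1}v=A\,|\,B\,|\,C,\qquad u=A\,()\,|\,B\,|\,C.$$
The words $A,B,C$ contain no $()$, and hence no arcs. Thus $B$ is empty, and $A,C$ consist of bars. If $A$ were nonempty, position $s-1$ would be dead only in $v$. If $C$ were nonempty, position $s+3$ would be dead only in $u$. So $\{u,v\}=\{u_0,v_0\}$, and the rank is 2.

Finally, the hats of the original halves are inseparable of rank 0. By what we have just proved, they are equal. ∎

**Lemma 4.** Suppose $D_{qi}\subseteq E_q$ is transient and the restriction of $\sigma$ to it is not contained in $\mathscr H$. Then $q=2$ and $r_2=i+1$. A single $\sigma$-pair implies this whole restriction and links $D_{2,i+1}$ to row 0.

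*Proof.* Lemma 3 gives $q=2$. Consider a related pair in the cell with different upper halves, and let $\tau$ be the congruence it generates. Left multiplication makes these halves $u_0,v_0$. Multiplication by $e_1$ then links $D_{2,i+1}$ to row 0.

The element $e_2$ keeps $u_0,v_0$ and makes them equal. By the duals of this fact and Lemma 3, right multiplication can make the lower halves of our pair equal without leaving the cell. By (G), their common lower half can then be made arbitrary.

Let $u\ne v$ be any halves of rank 2 with $\hat u=\hat v$. Opening both added arcs gives a half of rank 4, which is planar if $u,v$ are. By (G), some element keeps $|\,|\,|\,|$ and takes it to this half. In the Brauer case, choose a permutation sending $\{1,2\}$ and $\{3,4\}$ to the ends of the two arcs. This element takes $\{u_0,v_0\}$ to $\{u,v\}$.

In the Brauer case, $(1\,2)$ fixes an element with upper half $u_0$, but exchanges the strands of one with upper half $v_0$. So $\tau$ contains $\mathscr H$ on the cell. In the planar case $\mathscr H$ is trivial.

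Thus $\tau$ contains the relation $\mu'$ on $D_{2i}$ given by equal lower halves and equal hats of upper halves. Dually, any related pair with different lower halves implies the dual relation $\mu''$ and links $D_{2,i+1}$ to row 0.

By Lemma 3, the restriction of $\sigma$ lies in $\mu'\vee\mu''$. It is therefore $\mu'$, $\mu''$, or their join. In the last case it contains a pair differing in both halves. In each case one pair suffices. ∎

### 5.2 The lowest row

**Lemma 5.** One $\sigma$-pair implies all $\sigma$-pairs within row $q_0$. In the Brauer case, if $\bar\sigma$ is nontrivial on $D_{q_0}$, then $p_{q_0}=1$.

*Proof.* By Lemma 3, the restriction to the transient part of the row is equality. So assume $m=m_{q_0}<\infty$, and put $p=p_{q_0}$.

It suffices to find a principal $\tau\subseteq\sigma$ with the same $m$, the same period, and the same image on $D_{q_0}$. Indeed, for a recurrent $\sigma$-pair $(x,y)$ in the row we then have $z^kx\,\tau\,z^ly$ for some $k,l$. Since $\tau\subseteq\sigma$, we get $k\equiv l\pmod p$. Now (1) gives $x\,\tau\,y$.

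If $\bar\sigma$ is trivial on $D_{q_0}$, take $(x,z^px)$ with $x\in D_{q_0,m}$.

Otherwise choose distinct $\bar\sigma$-related $\alpha,\beta\in D_{q_0}$. If the restriction is universal, choose them neither $\mathscr L$- nor $\mathscr R$-related. There is a $\sigma$-pair $x=(m,\alpha)$, $y=(j,\beta)$ with $j>m$. Let it generate $\tau$. By Lemma 1 and (F2), only its period $p'$, a multiple of $p$, remains to be checked.

Suppose $\bar\tau$ contains $\mathscr L$ on $D_{q_0}$; the case of $\mathscr R$ is dual. For any recurrent $x'$ in the row, the rule
$$ax'\ \tau\ z^{\chi(a)}x'$$
defines a homomorphism $\chi:T\to\mathbb Z/p'$ with $\chi(z)=1$. The relation $e_{st}^2=ze_{st}$ gives $\chi(e_{st})=1$. Then $e_{12}e_{23}e_{12}=e_{12}$ gives $p'\mid2$. In the Brauer case, $e_{12}e_{23}e_{13}e_{12}=e_{12}$ also gives $p'\mid3$, so $p'=p=1$.

In the Kauffman case we are done if $p=2$. If $p=1$, write $y=axb$, taking $b=1$ if $\alpha\,\mathscr L\,\beta$ and $a=1$ if $\alpha\,\mathscr R\,\beta$. Express $a,b$ as words in $z$ and the $e_s$, of total length $l$. Replacing $y$ by $zy$ at the outset if necessary, we may assume that $l$ is odd. By the previous paragraph, each letter acts as $z$ modulo $\tau$. Hence $x\,\tau\,z^lx$, and $p'=1$. ∎

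### 5.3 A general bound, and the Kauffman monoid

A congruence $\tau\subseteq\sigma$ equals $\sigma$ if it has the same numbers $r_q$ and the same restriction to each $E_q$. To see this, note that every element is then $\tau$-related to an element of some $E_q$, by induction on rank. Moreover, $\sigma$ never links two different sets $E_q$.

In each row choose the following pairs.

**Subgroup pairs.** For each distinct nontrivial group $N_{qi}$ with $i<r_q$, take one pair generating it in the first cell where it occurs.

**At most one extra pair.** Use the first applicable choice:

* if $q=q_0$, the pair from Lemma 5;
* if Lemma 4 applies, the pair it provides;
* if $r_q<\infty$, a $\sigma$-pair linking $D_{q,r_q}$ to a lower row;
* if $m_q<\infty$, an $\mathscr H$-pair starting in column $m_q$ whose difference is an element of $\Gamma_q$ with least positive first coordinate.

These pairs generate $\sigma$. The transient cells of $E_q$ are covered by the subgroup pairs and Lemma 4. If $q>q_0$ and $r_q=\infty$, all $\sigma$-pairs in the row are $\mathscr H$-pairs by (F1), so the recurrent part is covered by Lemma 1 and (2).

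For $\mathcal K_n$ there are no subgroup pairs, and there are $\lfloor n/2\rfloor+1$ rows. This proves the upper bound. It also holds for $n\le2$: the cells are then singletons, and the last two choices work in every row.

For the lower bound, identify $(i,\alpha)$ with $(j,\alpha)$ whenever $i,j\ge\operatorname{rank}\alpha$, and make no other identifications. This is a congruence. Take as layers the transient part, followed by the recurrent parts of the rows from the top down. Each $D_{qq}$ is isolated in its own layer. Lemma 2 gives $g(\mathcal K_n)=\lfloor n/2\rfloor+1$.

### 5.4 The Brauer monoid

**Lemma 6.** If a congruence $\sigma$ of $\mathcal B_n^\Phi$ relates an element $x$ of rank $q\ge3$ to an element $y$ of smaller rank, then their class is an ideal. It contains all recurrent elements of row $q_0$.

*Proof.* Choose an upper arc $\{s,t\}$ of $y$ that is not an arc of $x$. Then $e_{st}y=zy$.

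If $s,t$ are not both free in $x$, then $e_{st}x$ lies in the cell of $x$ and is related to $zx$. So $x$ is recurrent by Lemma 1.

Otherwise choose a third free point $k$ of $x$. The transposition $(s\,t)$ fixes $y$, so $x\,\sigma\,(s\,t)x$. Since transpositions are conjugate, $x\,\sigma\,(t\,k)x$. Hence $y\,\sigma\,(t\,k)y$. Multiplying by $e_{st}$ relates $zy$ to an element in the cell of $y$. Again $x$ and $y$ are recurrent.

By (F3) and Lemma 5, the recurrent elements of row $q_0$ lie in one class. They form an ideal, so this class is an ideal. By (F3), it contains $z^lx$ for all large $l$. Since $x$ is recurrent, it contains $x$. ∎

**Upper bound.** Let $Q$ be the set of ranks other than 2, and put $k=|Q|=\lceil n/2\rceil$. The construction of §5.3 uses at most $\sum_q\ell_q+[n\text{ even}]+k$ pairs. Here the sum is over the ranks of $\mathcal B_n$, with $\ell_0=\ell_1=0$.

By (F3), the rank $q_0$ and the ranks $q\ge3$ with $r_q<\infty$ form an initial segment of $Q$, of size $v\ge1$.

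If $v\ge2$, the corresponding cells $D_{q_0,m_{q_0}}$ and $D_{q,r_q}$ lie in the ideal class. Take a pair with entries in two of these cells. By Lemma 6, applied to its principal congruence, it collapses the ideal they generate. It can therefore replace both extra pairs. This saves $\lfloor v/2\rfloor$ pairs.

Any rank of $Q$ beyond the first $v+1$ is at least 5 and needs no subgroup pairs, by (F3). This saves two pairs for each such rank. The total saving is at least $\lfloor(k-1)/2\rfloor$, so
$$\operatorname{gen}(\sigma)\le\sum_q\ell_q+[n\text{ even}]+1+\left\lceil\frac{k-1}2\right\rceil.\tag{5}$$
The sum $\sum_q\ell_q$ is $n-1$ for odd $n$ and $n$ for even $n$. Thus (5) is the value in Theorem C.

**Lower bound.** Put $m_1=0$ if $n$ is odd. Put $m_0=1$ and $m_2=2$ if $n$ is even. For $q\ge3$, put $m_q=m_{q-2}+\ell_q+1$. Define $\sigma$ by the following identifications.

* Collapse $I=\bigcup_{q<n}I_{q,m_q}$.
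* In row $q\ge3$, assign the nontrivial normal subgroups of $S_q$, in increasing order, to columns $m_{q-2}+1,\dots,m_q-1$. Within each such cell, relate the $\mathscr H$-pairs whose permutation lies in its subgroup.
* Make the elements of rank $n$ in columns $\ge m_n$ into one further class.
* If $n$ is even, use $\mathscr H$ on $D_{20}$. On $D_{21}$, relate elements whose upper halves have equal hats and whose lower halves have equal hats.

We check that $\sigma$ is a congruence. A multiple of a nontrivial pair from the second or third item either keeps its rank and remains related, or falls into $I$. A multiple of an $\mathscr H$-pair in $D_{20}$ is an $\mathscr H$-pair within a cell of row 2, or has equal entries in row 0.

For $D_{21}$, let $\hat\alpha$ be obtained by hatting both halves, with $\hat\alpha=\alpha$ in rank 0. On rows 0 and 2, the map
$$(i,\alpha)\longmapsto\left(i-\tfrac12\operatorname{rank}\alpha,\ \hat\alpha\right)\in\mathbb Z\times D_0\tag{6}$$
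commutes with left and right multiplication, because a drop in rank corresponds to exactly one extra loop. Hence a multiple of a related pair in $D_{21}$ stays related in $D_{21}$ or falls into $I$.

Now apply Lemma 2. Take the transient cells one at a time, from the top row down and from left to right. Follow them by the infinite class of rank $n$, and finally by $I$.

There are $\sum_q\ell_q+[n\text{ even}]$ transient cells carrying a nontrivial relation. Each has positive cost, since the earlier pairs yield only the smaller relation from the preceding cell of its row, or equality if there is none. The infinite class of rank $n$ also has positive cost.

In $I$, the cell $D_{q,m_q}$ is isolated for each $q\in Q$ with $0<q<n$. Indeed, the nontrivial earlier pairs in higher rows lie strictly to its right, and those in row $q$ are $\mathscr H$-pairs within single cells.

For even $n$, the set $D_{01}\cup D_{22}$ is also isolated. The only nontrivial earlier pairs in columns $\le2$ lie in row 2, and their multiples preserve the first coordinate of (6).

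We have found $k-1$ disjoint isolated sets, so $I$ costs at least $\lceil(k-1)/2\rceil$. Equality holds in (5), and Theorem C is proved. ∎
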